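\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
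\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[The LSI for polynomial interactions]{The logarithmic Sobolev inequality for lattice systems with polynomial interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 82B20, 39B62.}
\keywords{unbounded spins, non-quadratic interaction, logarithmic Sobolev inequality, superstability, mixing condition}

\begin{document}

\begin{abstract}
We prove logarithmic Sobolev inequalities (LSI), uniformly in the volume, for lattice systems whose interaction has unbounded mixed second derivatives. The Hamiltonian may be any finite-range polynomial with positive definite leading part. In one dimension the LSI holds at every temperature, which extends a theorem of Zegarlinski from quadratic to polynomial interactions. In any dimension it follows from a mixing condition on a single length scale that involves only bounded boundary values. We verify this condition for weakly coupled chains and for anharmonic crystals at high temperature. In this class even the single-site conditional measures can fail to have a uniform spectral gap. The proof replaces uniformity in the boundary values by an exponential moment bound for an information density, and absorbs the resulting error into the entropy of a larger box.
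\end{abstract}

\maketitle

\section{Introduction and main results}

Place a real spin $x_z$ at each site of the torus $\T=(\Z/N\Z)^d$, equipped with the $\ell^\infty$ distance, and let the spins have the law
\[
  \mu(dx)=Z^{-1}e^{-H(x)}\,dx .
\]
The Hamiltonian $H\in C^2(\R^{\T})$ contains the inverse temperature and need not be translation invariant. We fix $p\ge2$, $R\in\mathbb N$ and $A\ge1$, write $m_z(x)=\max_{|y-z|\le R}|x_y|$, and make two assumptions.
\begin{itemize}
\item[(H1)] \emph{Finite range and polynomial growth.} We have $\partial_y\partial_zH=0$ for $|y-z|>R$, and for all $y,z$
\[
  |\partial_zH(0)|\le A,\qquad |\partial_y\partial_zH(x)|\le A\,(1+m_z(x))^{p-2}.
\]
\item[(H2)] \emph{Superstability.} If $x$ vanishes outside $S\subset\T$, then
\[
  \sum_{z\in S}x_z\,\partial_zH(x)\ge A^{-1}\sum_{z\in S}|x_z|^p-A|S| .
\]
\end{itemize}

\begin{example}\label{ex:poly}
Let $P$ be a polynomial of degree $p$ in finitely many spins, let $P_p$ be its homogeneous part of degree $p$, and let $\tau_z$ denote the shifts. Suppose that the leading part is positive definite: for some $c>0$,
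\[
  \sum_{z\in\Z^d}P_p(\tau_zx)\ge c\sum_{z\in\Z^d}|x_z|^p\qquad\text{for all finitely supported }x .
\]
Periodic repetition gives the same bound on every torus. By Euler's identity and Young's inequality, $H=\beta\sum_zP(\tau_zx)$ satisfies (H1) and (H2) for every $\beta>0$, with $A$ independent of $N$. No convexity or sign condition is imposed. Two instances, with $\langle y,z\rangle$ running over the edges, are
\begin{gather}
  \sum_z(x_z^2-1)^2+\sum_{\langle y,z\rangle}\Big(J_2(x_y-x_z)^2+J_4(x_y-x_z)^4\Big),\quad J_2\in\R,\ J_4\ge0,\notag\\
  \sum_zx_z^4-J\sum_{\langle y,z\rangle}x_y^2x_z^2,\quad 0<J<1/d.\label{e:bad_example}
\end{gather}
\end{example}

\begin{notation}
The configuration $x^S$ equals $x$ on $S$ and $0$ elsewhere. For $\Lambda\subset\T$, the measure $\mu_\Lambda^\omega$ is $\mu$ conditioned on $x=\omega$ outside $\Lambda$. The corresponding expectation, variance and entropy are $\E_\Lambda$, $\var_\Lambda$ and $\Ent_\Lambda$. They are functions of the spins outside $\Lambda$. Here $\Ent_\nu F=\nu[F\log F]-\nu[F]\log\nu[F]$.
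\end{notation}

\begin{definition}[LSI]
The measure $\mu$ satisfies the LSI with constant $\varrho>0$ if
\[
  \Ent_\mu(f^2)\le\frac2\varrho\,\mu\big[|\nabla f|^2\big]
\]
for all smooth bounded $f$ with bounded gradient.
\end{definition}

The LSI goes back to Gross \cite{Gro75}. When $\varrho$ is independent of $N$, the Langevin dynamics is hypercontractive and dissipates entropy at a rate that does not depend on the volume. For compact spins, an LSI that is uniform in the volume and the boundary values is equivalent to a mixing condition \cite{SZ92,MO94}. For unbounded spins, Zegarlinski \cite{Zeg96} proved the LSI in one dimension at all temperatures. Weak coupling was treated in \cite{BH99,Yos99,Led01}, the passage from decay of correlations to the LSI in \cite{Yos01,OR07,Men14}, and the high-temperature phase of the $\varphi^4$ model in \cite{BD24}. All of these results require
\begin{equation}\label{e:quadratic}
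  \sup_x|\partial_y\partial_zH(x)|<\infty\qquad\text{for }y\ne z,
\end{equation}
so the interaction can grow at most quadratically. Papageorgiou \cite{Pap09} asked whether the theory extends to interactions that violate \eqref{e:quadratic}, and obtained the following criterion.

\begin{theorem}[{\cite[Theorem 2.1]{Pap09}}]\label{t:Pap}
Let $\nu$ be the Gibbs measure, assumed unique, of a chain with nearest-neighbour interactions $J_{yz}V(x_y,x_z)$. Suppose that
\begin{itemize}
\item the single-site conditional measures satisfy the LSI uniformly in the boundary values;
\item the marginals of $\nu$ on five consecutive sites satisfy a uniform LSI;
\item $V$ and $|\nabla V|^2$ have uniformly bounded exponential moments of some positive order under $\nu$;
\item $\sup|J_{yz}|$ is sufficiently small.
\end{itemize}
Then $\nu$ satisfies the LSI.
\end{theorem}

Further criteria and examples with non-quadratic interactions are due to Inglis and Papageorgiou \cite{IP14} and to Konstantopoulos and Papageorgiou \cite{KP19}. To our knowledge all available results are perturbative, even for $d=1$. Our first theorem shows that, under (H1) and (H2), none of the four hypotheses of Theorem~\ref{t:Pap} is needed.

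\begin{theorem}[Chains at every temperature]\label{t:chain}
Let $d=1$ and assume (H1) and (H2). Then $\mu$ satisfies the LSI with a constant $\varrho>0$ that depends only on $p$, $R$ and $A$.
\end{theorem}

For $d\ge2$ there are phase transitions, so some mixing has to be assumed. We use a condition on one length scale.

\begin{definition}[Cells]
Let $R\le L\le N$. Split $\Z/N\Z$ into $\bar N$ intervals, each with between $L$ and $2L$ points. The products of $d$ such intervals are called cells. We index them by $i\in\bar\T=(\Z/\bar N\Z)^d$ and identify a set of cells with the sites it contains. Let $Q_i=\{j\in\bar\T:|j-i|\le1\}$.
\end{definition}

\begin{definition}[Condition $\mathrm M(L,K,\eps)$]\label{d:M}
We require the following for every cell $i$ and every set of cells $D$ with $i\in D\subset Q_i$. If $\omega=\omega'$ on $Q_i\setminus D$ and
\[
  |\omega_z|^p,\ |\omega'_z|^p\le K\log(2L)\qquad\text{for all sites }z\notin D,
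\]
then the laws of the spins in the cell $i$ under $\mu_D^{\omega}$ and $\mu_D^{\omega'}$ have total variation distance at most $\eps$.
\end{definition}

The main result of the article is the following criterion.

\begin{theorem}[Mixing implies the LSI]\label{t:main}
There are $K<\infty$ and $\eps>0$, depending only on $d,p,R,A$, with the following property. If $H$ satisfies (H1), (H2) and $\mathrm M(L,K,\eps)$ for some $L\ge R$, then $\mu$ satisfies the LSI with a constant $\varrho>0$ that depends only on $d,p,R,A$ and $L$.
\end{theorem}

Theorem~\ref{t:main} differs from the criteria in \cite{Yos01,OR07,Men14} in two respects. It does not assume \eqref{e:quadratic}, and it asks for mixing only in bounded regions with bounded boundary values. Finite-size conditions of this form are familiar for bounded spins \cite{DS85,MO94}. The restriction on the boundary values resembles the uniqueness criterion of Dobrushin and Pechersky \cite{DP83}. Any bound on the distance in Definition~\ref{d:M} by $e^{-cL}$ times a polynomial in $L$ and the boundary values gives $\mathrm M(L,K,\eps)$ for large $L$.

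\begin{remark}[No uniformity in the boundary values]\label{r:nonuniform}
In the model \eqref{e:bad_example}, give all neighbours of a site the value $t$. The conditional potential at that site is $x^4-2dJt^2x^2$, a symmetric double well with barrier $d^2J^2t^4$. Its spectral gap tends to zero as $t\to\infty$, however small $J>0$ is. An LSI that is uniform in the boundary values is therefore false in our class, and it cannot serve as an induction hypothesis.
\end{remark}

We check the mixing condition in two situations in arbitrary dimension. In the second one the coupling has the same degree as the single-site potential and may have any strength.

\begin{theorem}[Applications]\label{t:appl}
Let $d\ge1$.
\begin{itemize}
\item[(i)] Let $H_0$ satisfy (H1) and (H2), and suppose that $\partial_y\partial_zH_0=0$ unless $y-z$ is parallel to the first axis. Let $H_1$ satisfy (H1). There are $J_0,\varrho>0$, depending only on $d,p,R,A$, such that the LSI with constant $\varrho$ holds for $H_0+JH_1$ whenever $|J|\le J_0$.
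\item[(ii)] Let $P_0$ be a polynomial of even degree $p\ge2$ with positive leading coefficient. Let $P_1$ be a polynomial of degree at most $p$ whose coefficient of order $p$ is nonnegative. There are $\beta_0,c>0$ such that the LSI with constant $c\beta^{2/p}$ holds for
\[
  H=\beta\sum_zP_0(x_z)+\beta\sum_{\langle y,z\rangle}P_1(x_y-x_z)
\]
for all $\beta\le\beta_0$ and all $N$. Edges are oriented in the positive coordinate directions.
\end{itemize}
\end{theorem}

\begin{remark}[Infinite volume and fixed boundary values]
For the Hamiltonians of Example~\ref{ex:poly}, the torus measures are tight by Lemma~\ref{l:moments}. Their limit points are Gibbs measures on $\R^{\Z^d}$ and inherit the LSI for local functions. A polynomial chain on an interval with fixed boundary values can be viewed as a system on a circle with no interaction across one bond. It is covered by Theorem~\ref{t:chain}, with $A$ depending on the size of those values.
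\end{remark}

\begin{remark}[Scope]
Assumption (H2) excludes a degenerate leading part, such as a gradient coupling of higher degree than the single-site potential. We do not treat that case. Nor do we claim that for $d\ge2$ Condition M holds in the entire one-phase region.
\end{remark}

The proof of Theorem~\ref{t:main} uses the recursive splitting of boxes due to Cesi \cite{Ces01} and to Dai Pra, Paganoni and Posta \cite{DPP02}. Their argument needs the joint density $r$ of the two ends of a box, relative to the product of its marginals, to be uniformly close to $1$. Here $r$ is unbounded, and three steps replace that hypothesis.

First, we show that $\log r$ is negligible apart from a term that is linear in the energy of large clusters of large spins. This is a finite-difference version of the bound on the mixed derivatives of a coarse-grained Hamiltonian in \cite[Lemma~2]{OR07} and \cite{Men14}. Second, we average over many parallel cuts. A fixed exponential moment of that energy then yields a splitting inequality for the entropy with a small loss and a small additive defect. For typical boundary values, interpolation removes the defect. Third, the atypical boundary values are paid for by a small multiple of the entropy in a \emph{larger} box. The recursion thus refers to both smaller and larger scales, and we close it by taking the maximum over all scales.

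The entropy inequality was already used in \cite{Pap09} to control an unbounded interaction. For bounded spins, a different way to avoid uniformity in the boundary values, which gives a spectral gap, was recently found in \cite{YK26}.

\begin{notation}
Positive constants $c,C$ depend only on $d,p,R,A$ and may change from line to line. A subscript, as in $C_L$, indicates a further dependence. We write $\lambda=\log(2L)$.
\end{notation}

The article is organized as follows.
\begin{itemize}
\item Section~\ref{s:moments} derives moment bounds and local inequalities from (H1) and (H2).
\item Section~\ref{s:LSI} contains the proof of Theorem~\ref{t:main}.
\item Section~\ref{s:verify} verifies Condition M and proves Theorems~\ref{t:chain} and~\ref{t:appl}.
\item Appendix~\ref{s:facts} states the standard results that we quote.
\end{itemize}

\section{Moment estimates and local inequalities}\label{s:moments}

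The estimates in this section are versions of the superstability bounds of \cite{Rue76,LP76} and of the $U$-bounds of \cite{HZ10}. They all come from one integration by parts.

A weight $a:\T\to(0,1]$ is \emph{admissible} if $a_y\le e^{2\kappa|y-z|}a_z$ for all $y,z$. The constant $\kappa\in(0,\frac12]$ is fixed in the next lemma. For such a weight and a nonempty set of sites $\Lambda$, put
\begin{gather*}
  \sE=\sum_{z\in\Lambda}a_z|x_z|^p,\qquad X=\sum_{z\in\Lambda}a_zx_z\partial_z,\\
  \sB=\sum_{z\in\Lambda}a_z+\sum_{0<\dist(y,\Lambda)\le R}a_y|x_y|^p .
\end{gather*}
The quantity $\sB$ does not depend on the spins in $\Lambda$. We often use
\begin{equation}\label{e:growth}
  |\partial_zH|\le C(1+m_z)^{p-1},\qquad \sum_{z\in\Lambda}a_z(1+m_z)^p\le C(\sE+\sB).
\end{equation}

\begin{lemma}\label{l:virial}
If $\kappa=\kappa(d,p,R,A)$ is small enough, then $XH\ge c\,\sE-C\sB$. For $a\equiv1$ we also have
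\begin{equation}\label{e:energy}
  c\,\sE-C\sB\le H(x)-H(x^{\Lambda^c})\le C(\sE+\sB).
\end{equation}
\end{lemma}

\begin{proof}
By (H1) and Young's inequality, for $z\in\Lambda$ and $\zeta>0$,
\begin{align*}
  |x_z|\,|\partial_zH(x)-\partial_zH(x^\Lambda)|&\le C(1+m_z)^{p-1}m_z(x^{\Lambda^c})\\
  &\le\zeta(1+m_z)^p+C_\zeta\,m_z(x^{\Lambda^c})^p .
\end{align*}
Replacing $\partial_zH(x)$ by $\partial_zH(x^\Lambda)$ in $XH$ therefore costs at most $C\zeta\sE+C_\zeta\sB$. With $S_t=\{z\in\Lambda:a_z>t\}$,
\[
  \sum_{z\in\Lambda}a_zx_z\partial_zH(x^\Lambda)=\int_0^1\sum_{z\in S_t}x_z\partial_zH(x^\Lambda)\,dt .
\]
For $z\in S_t$ we have $\partial_zH(x^\Lambda)=\partial_zH(x^{S_t})$, unless $a_y\le t<a_z$ for some $y$ with $|y-z|\le R$. The set of these $t$ has measure at most $2\kappa Ra_z$. By (H2) and \eqref{e:growth}, the integral is at least $A^{-1}\sE-A\sB-C\kappa(\sE+\sB)$. Choosing $\zeta$ and $\kappa$ small proves the first claim.

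For \eqref{e:energy}, integrate the derivative of $t\mapsto H(tx^\Lambda+x^{\Lambda^c})$ over $[0,1]$. Its absolute value is at most $C(\sE+\sB)$ by \eqref{e:growth}. It is at least $ct^{p-1}\sE-C\sB/t$ by the first claim. For the lower bound in \eqref{e:energy}, use the former estimate on $[0,t_0]$ and the latter on $[t_0,1]$, with a small constant $t_0$.
\end{proof}

In particular, all conditional measures are well defined and have moments of all orders.

\begin{lemma}\label{l:moments}
There is $\theta=\theta(d,p,R,A)\in(0,1]$ such that
\begin{equation}\label{e:exp}
  \log\E_\Lambda e^{\theta\sE}\le C\sB .
\end{equation}
Moreover, let $\psi=1$ or $\psi=\sE/(\sE+T)$ with $T>0$. Then, for smooth bounded $g$ with bounded gradient,
\begin{equation}\label{e:U}
  \E_\Lambda[\psi\,\sE\,g^2]\le C\,\E_\Lambda|\nabla_\Lambda g|^2+C(1+\sB)\,\E_\Lambda[\psi g^2].
\end{equation}
\end{lemma}

\begin{proof}
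For bounded Lipschitz $\varphi\ge0$, integration by parts gives $\E_\Lambda[\varphi\,XH]=\E_\Lambda[X\varphi]+\sum_{z\in\Lambda}a_z\,\E_\Lambda\varphi$. By Lemma~\ref{l:virial},
\begin{equation}\label{e:ibp}
  \E_\Lambda[\varphi\,\sE]\le C_0\,\E_\Lambda[X\varphi]+C\sB\,\E_\Lambda\varphi .
\end{equation}
Note that $0\le X\sE\le p\sE$. Take $\varphi=e^{t\min(\sE,T)}$ with $0\le t\le\theta:=\min\{1,(2pC_0)^{-1}\}$. Then $C_0X\varphi\le\frac12\varphi\sE$, so $\frac{d}{dt}\log\E_\Lambda\varphi\le C\sB$. Integrating in $t$ and letting $T\to\infty$ gives \eqref{e:exp}.

Next take $\varphi=\psi g^2$. We have $X\psi\le p\psi$ and $|Xg|^2\le(\sE+\sB)|\nabla_\Lambda g|^2$. Hence
\[
  C_0X\varphi\le\tfrac12\psi g^2(\sE+\sB)+C|\nabla_\Lambda g|^2+C\psi g^2,
\]
and \eqref{e:U} follows from \eqref{e:ibp}.
\end{proof}

For a set of cells $D$, let $\partial D$ be the set of cells at distance $1$ from $D$, and let $\bar D=D\cup\partial D$. Since $L\ge R$, the measure $\mu_D^\omega$ depends only on $\omega^{\partial D}$. For a cell $i$ and a set of cells $S$, define
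\[
  e_i(x)=\max_{z\in i}|x_z|^p,\qquad e_S=\sum_{i\in S}e_i,\qquad \hat e_i=\sum_{j\in\bar\T}e^{-\kappa|i-j|}e_j ,
\]
and let $W=\sum_{t\in\Z^d}e^{-\kappa|t|}$. The constants in the next lemma do not depend on $L$.

\begin{lemma}\label{l:cells}
For every set of cells $D$ and all numbers $b_j\in[0,1]$,
\[
  \log\mu_D^\omega\Big[\exp\Big(\theta\sum_{j\in D}b_je_j\Big)\Big]\le C\sum_{j\in D}b_j\big(\lambda+\hat e_j(\omega^{\partial D})\big).
\]
In particular, $\|e_j\|_{L^2(\mu_D^\omega)}\le C(\lambda+\hat e_j(\omega^{\partial D}))$ for $j\in\bar D$.
\end{lemma}

\begin{proof}
The left side is convex in $b$, the right side is linear, and $b=\int_0^1\one_{\{b>t\}}\,dt$. So we may assume that $b=\one_S$ with $S\subset D$. Then $e^{\theta e_S}\le\sum\exp(\theta\sum_{j\in S}|x_{z_j}|^p)$, where the outer sum runs over the at most $(2L)^{d|S|}$ choices of one site $z_j$ in each cell $j\in S$. Apply \eqref{e:exp} to each term, with $a_y=\max_{j\in S}e^{-2\kappa|y-z_j|}$. A site $y$ in a cell $j'$ satisfies $|y-z_j|\ge|j'-j|$, and $\sum_ye^{-\kappa|y-z_j|}\le W$. Thus $\sB\le C\sum_{j\in S}(1+\hat e_j(\omega^{\partial D}))$, as required.
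\end{proof}

It is convenient to measure entropy in a way that is insensitive to adding constants. As in \cite{BG99}, we set
\[
  \cL_\Lambda(f)=\sup_{t\in\R}\Ent_\Lambda\big((f+t)^2\big).
\]
Letting $t\to\infty$ and using Rothaus' inequality \eqref{e:rothaus}, we get
\begin{equation}\label{e:L}
  2\var_\Lambda f\le\cL_\Lambda(f)\le\Ent_\Lambda\big((f-\E_\Lambda f)^2\big)+2\var_\Lambda f .
\end{equation}

\begin{lemma}\label{l:local}
Let $\Lambda$ be a set of sites, and define $\sB$ with $a\equiv1$. For every $T\ge1$,
\[
  \cL_\Lambda(f)\le C_T\,\E_\Lambda|\nabla_\Lambda f|^2+C\sB\,\one_{\{\sB>T\}}\var_\Lambda f .
\]
In particular, $\mu$ satisfies the LSI with a constant that depends only on $d,p,R,A$ and $N$.
\end{lemma}

\begin{proof}
Write the density of $\mu_\Lambda^\omega$ as $e^{-\Phi}$. By \eqref{e:energy} and (H1), both $\Phi$ and $\Delta_\Lambda\Phi$ are at most $C(\sE+\sB)$. Apply the Euclidean inequality \eqref{e:euclid} to $ge^{-\Phi/2}$ and integrate by parts. This gives
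\[
  \Ent_\Lambda(g^2)\le\E_\Lambda|\nabla_\Lambda g|^2+\E_\Lambda\Big[g^2\big(\Phi+\tfrac12\Delta_\Lambda\Phi-\tfrac14|\nabla_\Lambda\Phi|^2\big)\Big].
\]
With \eqref{e:U} and \eqref{e:L} we obtain $\cL_\Lambda(f)\le C\E_\Lambda|\nabla_\Lambda f|^2+C\sB\var_\Lambda f$.

It remains to show that $\var_\Lambda f\le C_T\E_\Lambda|\nabla_\Lambda f|^2$ when $\sB\le T$. In this case $|\Lambda|\le T$. Let $g$ be $f$ minus its Lebesgue average over the bounded convex set $\{\sE\le T'\}$. If $T'$ is a large multiple of $T$, then \eqref{e:U} gives
\[
  \E_\Lambda[g^2\one_{\{\sE>T'\}}]\le C\E_\Lambda|\nabla_\Lambda f|^2+\tfrac12\E_\Lambda[g^2].
\]
On $\{\sE\le T'\}$ the oscillation of $\Phi$ is at most $C_T$, by \eqref{e:energy}. The Poincar\'e inequality for Lebesgue measure on this set therefore bounds $\E_\Lambda[g^2\one_{\{\sE\le T'\}}]$ by $C_T\E_\Lambda|\nabla_\Lambda f|^2$.

The last assertion is the case $\Lambda=\T$ and $T=|\T|$.
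\end{proof}

\section{The logarithmic Sobolev inequality: proof of Theorem~\ref{t:main}}\label{s:LSI}

We first describe the boxes of the recursion and reduce the theorem to two lemmas. Lengths, volumes and distances of boxes are measured in cells. For an integer $n$, put
\[
  \ell=\lceil n^{1/2}\rceil,\qquad s=\lceil n^{1/4}\rceil,\qquad n'=\lceil n/2\rceil+s(2\ell+1).
\]
Let $n_*$ be a large integer depending only on $d,p,R,A,L$. It will be increased finitely many times. In particular, $n/2\le n'\le3n/5$ for $n>n_*$. By Lemma~\ref{l:local} we may assume that $\bar N>n_*$. Define $n_0=\bar N$ and $n_{k+1}=n_k'$, and stop at the first index $k_*$ with $n_{k_*}\le n_*$.

For $k<k_*$ and $0\le m\le d$, let $\sigma_{k,m}\subset\bar\T$ be a box whose first $m$ sides have length $n_{k+1}$ and whose other sides have length $n_k$. A side of length $\bar N$ is a full circle. We write $\sigma_k$ for the cube of side $n_k$, so that $\sigma_{k,0}=\sigma_k$, $\sigma_{k,d}=\sigma_{k+1}$ and $\sigma_0=\bar\T$.

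Let $\Lambda$ be a translate of $\sigma_{k,m}$ with $m<d$, and let $n=n_k$. We associate three boxes with $\Lambda$, by a rule that commutes with translations.
\begin{itemize}
\item Two translates $\Lambda_1,\Lambda_2$ of $\sigma_{k,m+1}$ that cover $\Lambda$. If $k\ge1$, they consist of the first and the last $n'$ layers of $\Lambda$ in direction $m+1$. If $k=0$, this direction is a circle, and we take two arcs of $n'$ layers, shifted against each other by $\lfloor n/2\rfloor$.
\item A larger box $\Lambda^+$. It is $\bar\T$ if $k\le1$. Otherwise it is a translate of $\sigma_{k-1}$ with $\Lambda$ at its centre.
\end{itemize}
Then $|\Lambda^+|\le4^d|\Lambda|$ and $\bar\Lambda\subset\Lambda^+$. Either $\partial\Lambda^+$ is empty or $\dist(\bar\Lambda,\partial\Lambda^+)\ge n/4$. Hence, with the constant $C$ of Lemma~\ref{l:cells} and $n_*$ large,
\begin{equation}\label{e:b}
  C\sum_{j\in\bar\Lambda}\hat e_j(x^{\partial\Lambda^+})\le\sfb:=e^{-\kappa n/5}\,e_{\partial\Lambda^+}(x).
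\end{equation}

Fix a smooth bounded function $f$ with bounded gradient. The first lemma is the main step. The constants $K$ and $\eps$ of Theorem~\ref{t:main} are determined in its proof.

\begin{lemma}[Splitting a box]\label{l:split}
Under the assumptions of Theorem~\ref{t:main}, there is $\eta\le C_Ln^{-1/4}$, depending only on $n$ and $d,p,R,A,L$, such that
\begin{align*}
  (1-2\eta)\,\mu[\cL_\Lambda(f)]&\le\mu[\cL_{\Lambda_1}(f)]+\mu[\cL_{\Lambda_2}(f)]\\
  &\quad+\eta\,\mu\big[2\cL_{\Lambda^+}(f)+\sfb\var_{\Lambda^+}f\big].
\end{align*}
\end{lemma}

We average over translations by setting
\begin{align*}
  \cA(\sigma)&=\frac1{|\sigma|}\sum_{t\in\bar\T}\mu[\cL_{\sigma+t}(f)],\\
  \cB(\sigma)&=\frac1{|\sigma|}\sum_{t\in\bar\T}\mu\big[e_{\partial(\sigma+t)}\var_{\sigma+t}f\big].
\end{align*}
Let $\Gamma$ be the maximum of $\cA(\sigma_{k,m})$ over all $k<k_*$ and $0\le m\le d$. It is finite because $f$ is bounded, and
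\[
  \Ent_\mu(f^2)\le\cA(\sigma_0)\le\Gamma .
\]
The second lemma controls the boundary terms and the smallest scale.

\begin{lemma}\label{l:base}
For $k<k_*$ we have $\cB(\sigma_k)\le C_Ln_k^d\,\Gamma$. Moreover,
\[
  \cA(\sigma_{k_*})\le C_{L,n_*}\,\mu[|\nabla f|^2]+\tfrac14\Gamma .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sum the inequality of Lemma~\ref{l:split} over all translations and divide by $|\Lambda|$. We have $2|\Lambda_1|/|\Lambda|=2n'/n\le1+Cn^{-1/4}$. By the first part of Lemma~\ref{l:base}, the contribution of $\sfb$ is at most $C_L\eta\,e^{-\kappa n/5}n^d\,\Gamma$. Therefore
\[
  \cA(\sigma_{k,m})\le\cA(\sigma_{k,m+1})+C_Ln_k^{-1/4}\,\Gamma .
\]
The $n_k$ decrease geometrically, so $\sum_{k<k_*}n_k^{-1/4}\le Cn_*^{-1/4}$. For $n_*$ large, telescoping gives $\Gamma\le\cA(\sigma_{k_*})+\frac14\Gamma$. The second part of Lemma~\ref{l:base} now yields $\Gamma\le2C_{L,n_*}\mu[|\nabla f|^2]$, which is the LSI.
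\end{proof}

\subsection{Mixing for tempered boundary values}

A set of cells is called \emph{connected} if it is connected for the relation $|i-j|\le2$. A configuration $\omega$ is \emph{$\ell$-tempered} if
\[
  e_S(\omega)\le K_1\lambda\ell\qquad\text{for every connected set $S$ of $\ell$ cells}.
\]
The constant $K_1$ depends only on $d,p,R,A$. It is fixed in Step~4 of the proof of Lemma~\ref{l:info}, which does not involve $K$ or $\eps$. The proof of the next lemma is a block version of disagreement percolation \cite{BM94}.

\begin{lemma}\label{l:mixing}
There are $K$ and $\eps$, depending only on $d,p,R,A$, such that $\mathrm M(L,K,\eps)$ implies the following. Let $D$ be a set of cells, let $\omega,\omega'$ be $\ell$-tempered and supported on $\partial D$, and let $\Delta$ be the set of cells on which they differ. If $F\subset D$ and $\dist(F,\Delta)\ge2\ell+1$, then the laws of $x^F$ under $\mu_D^\omega$ and $\mu_D^{\omega'}$ have total variation distance at most $3|\Delta|2^{-\ell}$.
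\end{lemma}

\begin{proof}
Put $\eps=\frac13(4\cdot5^d)^{-2}$. We couple $x\sim\mu_D^\omega$ and $x'\sim\mu_D^{\omega'}$ by revealing cells one at a time. Initially the cells outside $D$ are revealed. A revealed cell is \emph{discordant} if $x$ and $x'$ differ on it. As long as some unrevealed cell has distance exactly $2$ from the set of discordant cells, we reveal the first such cell. To do so we use a maximal coupling of its two conditional laws given the revealed spins.

When this procedure stops, let $G$ be the set of unrevealed cells at distance at least $3$ from the discordant ones. All cells of $\partial G$ are revealed and not discordant, so we can take $x=x'$ on $G$. The remaining cells are then sampled from their conditional laws. Thus $x$ and $x'$ differ only within distance $1$ of a discordant cell. Each discordant cell in $D$ is at distance $2$ from an earlier one. Hence, if $x^F\ne x'^F$, there are $i_0\in\Delta$ and distinct discordant cells $i_1,\dots,i_\ell\in D$ with $|i_t-i_{t-1}|=2$. There are at most $|\Delta|5^{d\ell}$ such sequences. Fix one and put $\gamma=\{i_1,\dots,i_\ell\}$.

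\emph{Large spins along $\gamma$.} Let $b_j=W^{-1}\sum_{i\in\gamma}e^{-\kappa|i-j|}$. This weight is dominated by an average of indicator functions of translates of $\gamma$. Since $\omega$ is tempered, $\sum_jb_je_j(\omega)$ and $\sum_jb_j\hat e_j(\omega)$ are at most $CK_1\lambda\ell$. Lemma~\ref{l:cells} gives
\[
  \log\E\exp\Big(\frac\theta W\sum_{i\in\gamma}\hat e_i(x)\Big)\le C(1+K_1)\lambda\ell ,
\]
and the same holds for $x'$. Call a cell $i$ \emph{high} if $\max\{\hat e_i(x),\hat e_i(x')\}>K_2\lambda$. If more than half of the cells of $\gamma$ are high, then one of the two sums $\sum_{i\in\gamma}\hat e_i$ exceeds $K_2\lambda\ell/4$. We choose $K_2$ so large that this has probability at most $2(2\cdot5^d)^{-\ell}$.

\emph{One step of the coupling.} Call the step at which $i$ is revealed \emph{calm} if $\hat e_i\le K_2\lambda$ for the previously revealed parts of both $x$ and $x'$. If $i$ is not high, its step is calm. Consider a calm step, and let $D'$ be the set of cells of $Q_i$ that are not yet revealed. The two configurations agree on $Q_i\setminus D'$. Each of the two conditional laws of the cell $i$ is a mixture of marginals of measures $\mu_{D'}^\xi$, where $\xi$ has the conditional law given the revealed spins.

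The set $\partial D'$ lies within distance $2$ of $i$. Its revealed cells satisfy $e_j\le e^{2\kappa}K_2\lambda$. For each of its unrevealed cells, Lemma~\ref{l:cells} bounds the conditional probability of $e_j>K\lambda$ by $\exp(-\theta K\lambda+C(1+K_2)\lambda)$. Since $\lambda\ge\log2$, we can choose $K$, independently of $L$, such that $\max_{j\in\partial D'}e_j(\xi)\le K\lambda$ with conditional probability at least $1-\eps$. By $\mathrm M(L,K,\eps)$, a calm step produces a discordant cell with conditional probability at most $3\eps$.

Each cell is revealed at most once. Conditioning successively, the probability that $t$ given cells all become discordant in calm steps is at most $(3\eps)^t$. So the probability that at least half of the cells of $\gamma$ do so is at most $2^\ell(3\eps)^{\ell/2}=(2\cdot5^d)^{-\ell}$. Altogether, $\gamma$ consists of discordant cells with probability at most $3(2\cdot5^d)^{-\ell}$. Summing over the sequences proves the lemma.
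\end{proof}

\subsection{Exponential moments of the information density}

Let $\Lambda,\Lambda_1,\Lambda_2$ be as above, and put $U=\Lambda\setminus\Lambda_2$ and $V=\Lambda\setminus\Lambda_1$. The overlap $\Lambda_1\cap\Lambda_2$ consists of one slab if $k\ge1$ and of two slabs if $k=0$. Each slab contains $s$ disjoint subslabs of $2\ell+1$ layers. For $1\le l\le s$, let $D_l$ consist of the $l$-th subslab of each slab. We obtain partitions $\Lambda=U_l\cup D_l\cup V_l$ with
\[
  U\subset U_l,\qquad V\subset V_l,\qquad\dist(U_l,V_l)\ge2\ell+2,
\]
in which the sets $D_l$ are pairwise disjoint. Let $r_l$ be the density of the law of $(x^{U_l},x^{V_l})$ under $\mu_\Lambda^\omega$ with respect to the product of its two marginals.

\begin{lemma}\label{l:info}
Let $\delta=e^{-\ell/3}$. There are a constant $\theta_L\in(0,1]$ and a function $\sD\ge0$ of the spins outside $\Lambda$ such that
\[
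  \log\E_\Lambda\exp\Big(\theta_L\sum_{l=1}^s(\log r_l-\delta)\Big)\le\sD,\qquad\E_{\Lambda^+}e^{\sD}\le1+e^{-\ell+\sfb}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two copies.} Given $x$, let $x'$ be obtained by resampling the spins in $\Lambda$ from their conditional law. Write $\E'$ for the expectation over $x'$. Fix $l$ and put $D=D_l$. For $\xi$ supported on $\partial D$, define
\[
  \Psi(\xi)=\log\int e^{H(\xi)-H(x^D+\xi)}\,dx^D .
\]
Let $\pi(u,v)$ be the joint density of $u=x^{U_l}$ and $v=x^{V_l}$ under $\mu_\Lambda^\omega$. The sets $U_l$ and $V_l$ do not interact. Hence $\log\pi$ equals $\Psi(x^{\partial D})$ plus a function of $u$ plus a function of $v$. With $u',v'$ denoting the corresponding parts of $x'$,
\[
  \cX_l:=\log\frac{\pi(u,v)\,\pi(u',v')}{\pi(u,v')\,\pi(u',v)}=\Psi(u,v)+\Psi(u',v')-\Psi(u,v')-\Psi(u',v).
\]
Here we list only the arguments of $\Psi$ that vary. By the definition of the marginals, $1/r_l=\E'e^{-\cX_l}$. Jensen's inequality gives
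\begin{equation}\label{e:jensen}
  \log r_l\le\E'\cX_l .
\end{equation}

\emph{Step 2: removing the large spins.} Put $\bar e_j=e_j(x^{\bar\Lambda})+e_j(x'^{\bar\Lambda})$. Start with $S=\emptyset$. As long as there is a connected set $S'$ of $\ell$ cells with $\sum_{j\in S'\setminus S}\bar e_j>K_1\lambda\ell$, add the first such set to $S$. If the procedure stops after $t$ steps, then $S$ is a union of $t$ connected sets of $\ell$ cells, each of which meets $\bar\Lambda$, and
\begin{equation}\label{e:greedy}
  |S|\le t\ell,\qquad\sum_{j\in S}\bar e_j\ge K_1\lambda\,t\ell .
\end{equation}
Every $\xi$ that is supported on $\bar\Lambda\setminus S$ and satisfies $|\xi_z|\le\max\{|x_z|,|x'_z|\}$ is $\ell$-tempered. The set $S$ does not depend on $l$.

For a site $z$ in a cell $i\in\partial D$ we have
\[
  \partial_z\Psi(\xi)=-\mu_D^\xi[G_z],\qquad G_z=\partial_zH(x^D+\xi)-\partial_zH(\xi).
\]
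The function $G_z$ depends only on the spins in $Q_i$, and $|G_z|\le C(1+m_z)^{p-1}$. Scale the spins of $\xi$ in $S$ linearly to zero. Young's inequality and Lemma~\ref{l:cells} give
\begin{equation}\label{e:zeroing}
  |\Psi(\xi)-\Psi(\xi^{S^c})|\le C_L\sum_{i\in S\cap\partial D}\big(1+\hat e_i(\xi)\big).
\end{equation}

\emph{Step 3: the tempered part.} Let $\tilde\cX_l$ be the expression for $\cX_l$ in terms of $\Psi$, after the spins in $S$ have been set to zero in all four arguments. We keep the names $u,u',v,v'$ for the modified values. With $u_\tau=\tau u+(1-\tau)u'$,
\[
  \tilde\cX_l=\int_0^1\sum_{z\in U_l\cap\partial D}(u_z-u_z')\big(\partial_z\Psi(u_\tau,v)-\partial_z\Psi(u_\tau,v')\big)\,d\tau .
\]
All boundary values that occur here are $\ell$-tempered, so each of their cells has $e_j\le K_1\lambda\ell$. Thus $|u_z-u'_z|\le C_L\ell$. By Lemma~\ref{l:cells}, the $L^2$ norm of $G_z$ is at most $C_L\ell$ under both measures.

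As a function of $x^D$, the function $G_z$ is the same for $v$ and $v'$. It depends only on $F=Q_i\cap D$, where $i$ is the cell of $z$, and $\dist(F,V_l)\ge2\ell+1$. Lemma~\ref{l:mixing} and the Cauchy--Schwarz inequality give
\[
  |\tilde\cX_l|\le C_L|\bar\Lambda|^2\ell^2\,2^{-\ell/2}\le\delta
\]
for $n_*$ large, because $|\bar\Lambda|\le(n+2)^d$. Each cell belongs to at most $3^d$ of the sets $\partial D_l$. Together with \eqref{e:zeroing} this shows that
\begin{equation}\label{e:Y}
  \sum_{l=1}^s(\cX_l-\delta)\le C_L\cY,\qquad\cY:=|S|+\Sigma_S(x)+\Sigma_S(x'),
\end{equation}
where $\Sigma_S(x)=\sum_{i\in S}\hat e_i(x^{\bar\Lambda})$.

\emph{Step 4: the exponential moment.} Put $\theta_1=\theta/(4W)$ and $\sD=\log\E_\Lambda\E'e^{\theta_1\cY}$. Let $\theta_L=\theta_1/C_L$, where $C_L\ge1$ is the constant in \eqref{e:Y}. The first assertion follows from \eqref{e:jensen}, \eqref{e:Y} and Jensen's inequality.

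For the second, let $x$ have the law $\mu_{\Lambda^+}^\omega$. Then $x'$ has the same law. If $S=\emptyset$, then $\cY=0$. If the procedure of Step~2 stops after $t\ge1$ steps, then \eqref{e:greedy} gives
\[
  \cY\le t\ell-K_1\lambda\,t\ell+2\Sigma_S(x)+2\Sigma_S(x').
\]
For a deterministic set $S$ with $|S|\le t\ell$, we have $\Sigma_S=W\sum_jb_je_j$, where $b$ is supported on $\bar\Lambda$, $0\le b_j\le1$ and $\sum_jb_j\le t\ell$. By the Cauchy--Schwarz inequality, Lemma~\ref{l:cells} and \eqref{e:b},
\[
  \E_{\Lambda^+}\E'\,e^{2\theta_1(\Sigma_S(x)+\Sigma_S(x'))}\le\E_{\Lambda^+}e^{4\theta_1\Sigma_S}\le e^{C\lambda t\ell+\sfb}.
\]
For given $t$ there are at most $(|\bar\Lambda|C^\ell)^t$ possible sets $S$, and $|\bar\Lambda|\le e^\ell$ for $n_*$ large. Hence
\[
  \E_{\Lambda^+}e^{\sD}\le1+e^{\sfb}\sum_{t\ge1}e^{(C-\theta_1K_1)\lambda t\ell}.
\]
We fix $K_1$ such that $(\theta_1K_1-C)\log2\ge2$. The sum is then at most $e^{-\ell}$.
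\end{proof}

\subsection{Proof of Lemma~\ref{l:split}}

Let $\nu$ be a probability measure on configurations and let $F$ be a bounded probability density with respect to $\nu$. We write
\[
  h=\Ent_\nu F,\qquad F_U=\nu[F\,|\,x^U],\qquad h_U=\Ent_\nu F_U .
\]
The next lemma removes an additive defect. It uses the duality between entropy inequalities and H\"older-type inequalities \cite{CC09}. Its mechanism is akin to the classical passage from hyperboundedness and a gap to hypercontractivity \cite{SHK72}.

\begin{lemma}\label{l:tight}
Let $0<\eta\le\frac12$ and $\sd\ge0$ satisfy $(2\sd)^{\eta/4}\le\eta/2$. Suppose that the mutual information of $x^U$ and $x^V$ under $\nu$ is at most $\sd$, and that
\[
  h_U+h_V\le(1+\eta)h+\sd\qquad\text{for all }F .
\]
Then $h_U+h_V\le(1+2\eta)h$ for all $F$.
\end{lemma}

\begin{proof}
Put $q_0=1+\eta$ and $q=1+2\eta$. Let $\varphi=\varphi(x^U)$ and $\chi=\chi(x^V)$ be bounded and bounded away from zero, and take $F=\varphi\chi/\nu[\varphi\chi]$. The entropy inequality \eqref{e:entropy} gives
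\begin{align*}
  \log\nu[\varphi\chi]&=\nu[F_U\log\varphi]+\nu[F_V\log\chi]-h\\
  &\le\frac{h_U+h_V}{q_0}-h+\log\big(\|\varphi\|_{q_0}\|\chi\|_{q_0}\big)\le\sd+\log\big(\|\varphi\|_{q_0}\|\chi\|_{q_0}\big).
\end{align*}
Since $\sd\le\frac12$, the bilinear form $\cov_\nu(\varphi,\chi)$ has norm at most $e^{\sd}+1\le4$ on the complex space $L^{q_0}\times L^{q_0}$. By Pinsker's inequality its norm on $L^\infty\times L^\infty$ is at most $\sqrt{2\sd}$. We have $1/q=(1-t)/q_0$ with $t=\eta/q\ge\eta/2$. By the Riesz--Thorin theorem, the norm on $L^q\times L^q$ is at most $4(2\sd)^{\eta/4}\le q-1$. The Cauchy--Schwarz inequality in $\R^2$ and \eqref{e:convexity} now give, for all $\varphi,\chi\ge0$,
\[
  \nu[\varphi\chi]\le\nu[\varphi]\,\nu[\chi]+(q-1)\|\varphi-\nu[\varphi]\|_q\|\chi-\nu[\chi]\|_q\le\|\varphi\|_q\|\chi\|_q .
\]
Finally, for arbitrary $F$, choose $\varphi=F_U^{1/q}$ and $\chi=F_V^{1/q}$. By \eqref{e:entropy},
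\[
  (h_U+h_V)/q=\nu[F\log(\varphi\chi)]\le h+\log\nu[\varphi\chi]\le h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:split}]
Fix the spins outside $\Lambda$ and let $\nu=\mu_\Lambda^\omega$. Since $\nu[F_{U_l}F_{V_l}/r_l]=1$, the entropy inequality gives
\[
  h_U+h_V\le h_{U_l}+h_{V_l}\le h+\nu[F\log r_l].
\]
Average over $l$ and apply \eqref{e:entropy} together with Lemma~\ref{l:info}. We obtain
\begin{equation}\label{e:defective}
  h_U+h_V\le(1+\eta)h+\sd,\qquad\eta:=\frac1{s\theta_L},\quad\sd:=\delta+\eta\sD .
\end{equation}
The mutual information of $x^U$ and $x^V$ is at most $\nu[\log r_l]$ for every $l$. By Lemma~\ref{l:info} and Jensen's inequality it is therefore at most $\sd$. We also have
\begin{equation}\label{e:chain}
  h-h_V=\E_\Lambda\Ent_{\Lambda_1}F,\qquad h-h_U=\E_\Lambda\Ent_{\Lambda_2}F .
\end{equation}

Suppose first that $\sD\le e^{-\ell/2}$. Then $\sd\le e^{-\ell/4}$. Since $\ell\ge n^{1/2}$ and $\eta$ is of order $n^{-1/4}$, Lemma~\ref{l:tight} applies for $n_*$ large. Use it with $F$ proportional to $(f+t)^2$, insert \eqref{e:chain}, and take the supremum over $t$. This gives
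\[
  (1-2\eta)\cL_\Lambda(f)\le\E_\Lambda[\cL_{\Lambda_1}(f)+\cL_{\Lambda_2}(f)].
\]
If instead $\sD>e^{-\ell/2}$, use \eqref{e:defective} with $F$ proportional to $(f-\E_\Lambda f)^2$, and then \eqref{e:L}. The same inequality results, with the additional term $(2+\sd)\var_\Lambda f$ on the right. In both cases,
\begin{equation}\label{e:quenched}
  (1-2\eta)\cL_\Lambda(f)\le\E_\Lambda[\cL_{\Lambda_1}(f)+\cL_{\Lambda_2}(f)]+\Xi\var_\Lambda f,
\end{equation}
where $\Xi=(3+\eta\sD)\one_{\{\sD>e^{-\ell/2}\}}$.

It remains to bound the last term by passing to $\Lambda^+$. On the event $\{\sD>e^{-\ell/2}\}$ we have $e^{\sD}\le2e^{\ell/2}(e^{\sD}-1)$. Also $1/\eta\le s$, and $2e^{3s}\le e^{\ell/2}$ for $n_*$ large. By Lemma~\ref{l:info},
\[
  \E_{\Lambda^+}e^{\Xi/\eta}\le1+2e^{3s+\ell/2}\,\E_{\Lambda^+}[e^{\sD}-1]\le1+e^{\sfb}\le e^{1+\sfb}.
\]
Put $g=f-\E_{\Lambda^+}f$. Then $\var_\Lambda f\le\E_\Lambda[g^2]$, and $\Xi$ does not depend on the spins in $\Lambda$. The entropy inequality for $\mu_{\Lambda^+}^\omega$ and \eqref{e:L} give
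\begin{align*}
  \mu[\Xi\var_\Lambda f]\le\mu[\Xi g^2]&\le\eta\,\mu\big[\Ent_{\Lambda^+}(g^2)+(1+\sfb)\var_{\Lambda^+}f\big]\\
  &\le\eta\,\mu\big[2\cL_{\Lambda^+}(f)+\sfb\var_{\Lambda^+}f\big].
\end{align*}
Integrating \eqref{e:quenched} with respect to $\mu$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l:base}}

\begin{proof}[Proof of the bound on $\cB$]
We have $\cB(\sigma_0)=0$. Let $\Lambda$ be a translate of $\sigma_k$ with $1\le k<k_*$, and put $g=f-\E_{\Lambda^+}f$. The entropy inequality, Lemma~\ref{l:cells} and \eqref{e:b} give
\[
  \mu[e_{\partial\Lambda}\var_\Lambda f]\le\mu[e_{\partial\Lambda}\,g^2]\le\theta^{-1}\mu\big[\cL_{\Lambda^+}(f)+(C\lambda|\partial\Lambda|+\sfb)\var_{\Lambda^+}f\big].
\]
Summing over translations, we get $\cB(\sigma_k)\le C_Ln_k^d\,\Gamma+Ce^{-\kappa n_k/5}\cB(\sigma_{k-1})$. Since $n_{k-1}\le2n_k$ and $n_k>n_*$, the claim follows by induction on $k$, with the constant $2C_L$.
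\end{proof}

\begin{proof}[Proof of the bound on $\cA(\sigma_{k_*})$]
Here $C_*$ denotes constants that may depend on $L$ and $n_*$, but not on the parameters $n^*$ and $T$ below. Let $n^*\ge10n_*$. Let $k$ be the largest index with $n_k\ge n^*$, or $k=0$ if there is none. Then $k<k_*$ and $n_k\le2n^*$.

For a translate $\Lambda$ of $\sigma_{k_*}$, let $\Lambda^*$ be the translate of $\sigma_k$ with $\Lambda$ at its centre. Either $\Lambda^*=\bar\T$ or $\dist(\Lambda,\partial\Lambda^*)\ge n^*/4$. Let $\sB$ be the quantity in Lemma~\ref{l:local} for $\Lambda$. Define $\sE^*$ and $\sB^*$ for the set $\Lambda^*$ and the weight $a_z=e^{-2\kappa\dist(z,\Lambda)}$, where the distance is measured in sites. Then
\[
  \sB\le C_*+C\sE^*,\qquad\sB^*\le C_*\big(1+e^{-\kappa n^*/2}e_{\partial\Lambda^*}\big).
\]
Put $\psi=\sE^*/(\sE^*+T)$ and $g=f-\E_{\Lambda^*}f$. For $T\ge2C_*$, the first bound gives $\sB\one_{\{\sB>T\}}\le C\psi\sE^*$. By Lemma~\ref{l:local},
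\[
  \mu[\cL_\Lambda(f)]\le C_T\,\mu[|\nabla_\Lambda f|^2]+C\mu[\psi\sE^*g^2].
\]
We apply \eqref{e:U} in $\Lambda^*$. Distinguishing whether $\sE^*\ge2C_*$ or not, we see that $C_*\psi\le\frac12\psi\sE^*+2C_*^2/T$. The first of these two terms is absorbed on the left side of \eqref{e:U}, and we get
\[
  \mu[\psi\sE^*g^2]\le C\mu[|\nabla_{\Lambda^*}f|^2]+C_*\,\mu\Big[\big(T^{-1}+e^{-\kappa n^*/2}e_{\partial\Lambda^*}\big)\var_{\Lambda^*}f\Big].
\]
Now sum over translations and use the bound on $\cB(\sigma_k)$. This yields
\[
  \cA(\sigma_{k_*})\le C_{T,n^*}\,\mu[|\nabla f|^2]+C_*(n^*)^d\Big(T^{-1}+(n^*)^de^{-\kappa n^*/2}\Big)\Gamma .
\]
Choose first $n^*$ and then $T$ so large that the coefficient of $\Gamma$ is at most $\frac14$.
\end{proof}

\section{Verifying the mixing condition: proofs of Theorems~\ref{t:chain} and~\ref{t:appl}}\label{s:verify}

In each case $L$ will be chosen independently of $N$. Tori with $N<10L$ are covered by Lemma~\ref{l:local}. We may therefore assume that $N\ge10L$, so that $\bar N\ge5$.

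\subsection{Chains}

\begin{lemma}\label{l:chain}
Let $d=1$, assume (H1) and (H2), and let $K$ be given. For all $L\ge L_0(K,p,R,A)$, Condition M holds with the parameters $L$, $K$ and $C(1+K\lambda)e^{-cL}$.
\end{lemma}

\begin{proof}
Let $i,D,\omega,\omega'$ be as in Definition~\ref{d:M}. By the triangle inequality and symmetry, we may assume that $\omega$ and $\omega'$ differ only at the left end of the interval $D$. Then $i-1\in D$, since otherwise the two measures coincide. Let $X_0$ denote the $R$ spins immediately to the left of $D$. Let $X_1,\dots,X_M$, with $M=\lfloor L/R\rfloor$, be the following groups of $R$ consecutive spins. They lie in the cell $i-1$, at distance at least $L$ from the right boundary of $D$.

Under both measures $(X_j)$ is a Markov chain, and the two chains have the same transition kernels. Let $\cV(X_j)$ be the sum of $|x_z|^p$ over the $j$-th group. Apply \eqref{e:exp} to the part of $D$ to the right of the $j$-th group, with a weight centred on the group $j+t$. Jensen's inequality gives
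\begin{align*}
  \E[\cV(X_{j+t})\,|\,X_j]&\le C\big(1+e^{-2\kappa t}\cV(X_j)+e^{-2\kappa L}K\lambda\big)\\
  &\le C_1+C_1e^{-2\kappa t}\cV(X_j)
\end{align*}
for $L\ge L_0$. Fix $t\ge2$ with $C_1e^{-2\kappa t}\le\frac12$. The $t$-step kernels then satisfy the drift condition of Theorem~\ref{t:harris}.

Suppose that $\cV(X_j)\le5C_1$ and $j+t+1\le M$. With conditional probability at least $\frac12$, we have $\cV(X_{j+t-1})+\cV(X_{j+t+1})\le C$. On this event, \eqref{e:energy} shows that the density of $X_{j+t}$, given all other spins, is at least $c$ on $[0,1]^R$. This is the minorization condition of Theorem~\ref{t:harris}.

All these $t$-step kernels therefore contract the same weighted total variation distance by a fixed factor. Initially this distance is at most $C(1+K\lambda)$, and there are at least $cL$ steps. The law of the cell $i$ is obtained from the law of the last group reached by a kernel that is common to both measures. This proves the claim.
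\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
Take $K$ and $\eps$ from Theorem~\ref{t:main}. By Lemma~\ref{l:chain}, Condition $\mathrm M(L,K,\eps)$ holds for some $L$ that depends only on $p,R,A$.
\end{proof}

\subsection{Higher dimensions}

We first record that the criterion is stable under perturbations.

\begin{lemma}\label{l:open}
Let $K,\eps$ be the constants of Theorem~\ref{t:main} for the parameter $2A$. Suppose that $H_0$ satisfies (H1), (H2) and $\mathrm M(L,K,\eps/2)$, and that $H_1$ satisfies (H1), both with the parameter $A$. There are $J_0,\varrho>0$, depending only on $d,p,R,A,L$, such that the LSI with constant $\varrho$ holds for $H_0+JH_1$ whenever $|J|\le J_0$.
\end{lemma}

\begin{proof}
By \eqref{e:growth}, $H_0+JH_1$ satisfies (H1) and (H2) with the parameter $2A$ if $|J|$ is small. For $D$ and $\omega$ as in Definition~\ref{d:M} and any event $O$,
\[
  \frac d{dJ}\mu_D^\omega(O)=-\cov_{\mu_D^\omega}\big(\one_O,\ H_1(x)-H_1(x^{D^c})\big).
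\]
By \eqref{e:growth} and \eqref{e:exp}, this is at most $C_L$ in absolute value. Hence $\mathrm M(L,K,\eps)$ holds if $|J|\le\eps/(4C_L)$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:appl}(i)]
For $H_0$, the measure $\mu_D^\omega$ is a product over the lines parallel to the first axis. Each line carries a chain that satisfies (H1) and (H2), and at most $(2L)^{d-1}$ lines meet the cell $i$. By Lemma~\ref{l:chain}, the distance in Definition~\ref{d:M} is at most $C(2L)^{d-1}(1+K\lambda)e^{-cL}$. Choose $L$ large and apply Lemma~\ref{l:open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:appl}(ii)]
Substitute $\beta^{-1/p}x$ for $x$. This multiplies the LSI constant by $\beta^{-2/p}$ and turns the Hamiltonian into $H_0+\beta^{1/p}H_1$. Here $H_1$ satisfies (H1) uniformly in $\beta\le1$, and
\[
  H_0=\alpha\sum_zx_z^p+\alpha'\sum_{\langle y,z\rangle}(x_y-x_z)^p,\qquad\alpha>0,\ \alpha'\ge0 .
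\]
By Lemma~\ref{l:open}, it suffices to show for $H_0$ that, for fixed $K$, the distance in Definition~\ref{d:M} tends to zero as $L\to\infty$. Constants may now depend on $\alpha,\alpha',K$.

Run the Langevin dynamics $x(t),x'(t)$ of $\mu_D^\omega$ and $\mu_D^{\omega'}$ with the same Brownian motions, each started in equilibrium. Put $w=x-x'$, so that $w=\omega-\omega'$ outside $D$. By the mean value theorem,
\[
  \partial_zH_0(x)-\partial_zH_0(x')=u_zw_z+\sum_{y\sim z}k_{yz}(w_z-w_y).
\]
The coefficient $u_z$ is comparable to $(|x_z|+|x_z'|)^{p-2}$, and $0\le k_{yz}=k_{zy}\le C\max\{u_y,u_z\}$. Let $a_z=e^{-\kappa_1\dist(z,i)}$, with the distance to the cell $i$ measured in sites. For an edge inside $D$, labelled so that $u_y\ge u_z$,
\[
  k_{yz}(w_y-w_z)(a_yw_y-a_zw_z)\ge-k_{yz}\frac{(a_y-a_z)^2}{4a_z}w_y^2\ge-C\kappa_1^2\,a_yu_yw_y^2 .
\]
For an edge with $z\in D$ and $y\notin D$ we use $w_z(w_z-w_y)\ge-w_y^2/4$. For small $\kappa_1$ it follows that
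\[
  \frac d{dt}\sum_{z\in D}a_zw_z^2\le-c\sum_{z\in D}a_z|w_z|^p+\sum_{z\in D}\ \sum_{y\sim z,\,y\notin D}a_zk_{yz}w_y^2 .
\]
In the last sum only sites $y\notin Q_i$ contribute, and for these $a_z\le e^{-\kappa_1L}$. By \eqref{e:exp}, the $L^2$ norms of $|x_z|^p$ and $|x_z'|^p$ are at most $C\lambda$. Take expectations and average over a long time interval. We find a time, and hence a coupling of $\mu_D^\omega$ and $\mu_D^{\omega'}$, for which
\[
  \E\sum_{z\in D}a_z|w_z|^p\le CL^d\lambda\,e^{-\kappa_1L}.
\]

The two laws of the cell $i$ are the averages of $\mu_i^{\xi}$ and $\mu_i^{\xi'}$, where $\xi$ and $\xi'$ are the restrictions of $x$ and $x'$ to the sites adjacent to the cell. Each such site either lies in $D$ or has $w_y=0$. For any event $O$, differentiation under the integral, \eqref{e:growth} and \eqref{e:exp} give
\[
  |\partial_{\xi_y}\mu_i^\xi(O)|\le C\big(1+\max_z|\xi_z|^p\big).
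\]
Interpolate linearly between $\xi$ and $\xi'$ and apply the Cauchy--Schwarz inequality. The total variation distance is then at most $CL^Ce^{-\kappa_1L/p}$, which tends to zero.
\end{proof}

\appendix

\section{Standard inequalities}\label{s:facts}

Let $\nu$ be a probability measure. The \emph{entropy inequality} states that, for $F\ge0$,
\begin{equation}\label{e:entropy}
  \nu[F\varphi]\le\Ent_\nu F+\nu[F]\log\nu[e^\varphi].
\end{equation}
\emph{Rothaus' inequality} \cite{Rot85} states that
\begin{equation}\label{e:rothaus}
  \Ent_\nu(f^2)\le\Ent_\nu\big((f-\nu[f])^2\big)+2\var_\nu f .
\end{equation}
The \emph{Euclidean logarithmic Sobolev inequality} \cite[Theorem 8.14]{LL01} implies that, in every dimension and for all $\varphi\in H^1$,
\begin{equation}\label{e:euclid}
  \int\varphi^2\log\frac{\varphi^2}{\int\varphi^2\,dx}\,dx\le\int|\nabla\varphi|^2\,dx .
\end{equation}
For $1<q\le2$ and $\varphi\in L^q(\nu)$,
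\begin{equation}\label{e:convexity}
  \nu[\varphi]^2+(q-1)\,\|\varphi-\nu[\varphi]\|_q^2\le\|\varphi\|_q^2 .
\end{equation}
This is a special case of the martingale convexity inequality of Ricard and Xu \cite{RX16}, which builds on \cite{BCL94}. Finally, we use the following form of Harris' theorem.

\begin{theorem}[{\cite[Theorem 1.3]{HM11}}]\label{t:harris}
Let $\mathcal P$ be a Markov kernel and let $\cV\ge0$ satisfy $\mathcal P\cV\le\frac12\cV+C_1$. Suppose that there are $\alpha>0$ and a probability measure $\nu_0$ such that $\mathcal P(x,\cdot)\ge\alpha\nu_0$ whenever $\cV(x)\le5C_1$. Then there are $b>0$ and $\vartheta<1$, depending only on $C_1$ and $\alpha$, such that
\[
  \int(1+b\cV)\,d|\nu\mathcal P-\nu'\mathcal P|\le\vartheta\int(1+b\cV)\,d|\nu-\nu'|
\]
for all probability measures $\nu,\nu'$.
\end{theorem}

\end{document}
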